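\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\E}{\mathrm{E}}
\DeclareMathOperator{\sinc}{sinc}
\begin{document}

\title{Sharp visibility bounds and Bell-type inequalities for two-photon
experiments at low detection efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Santos proposed an inequality for testing local models with two hidden
polarization angles at low efficiency $\eta$. I show that members of that family
violate it, and I derive its replacement. Agreement with quantum mechanics
requires a visibility $V\le\sin(\pi\eta/2)/(\pi\eta/2)$, and this bound is
attained whenever $1/\eta$ is an integer. At $V=1$ the least deviation of the
family from the quantum curve is of order exactly $\eta^3$. The bound follows
from explicit inequalities between counting rates, which also hold for arbitrary
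hidden variables with positive definite correlations. With elliptical analyzers
quantum mechanics violates them as soon as $\eta>2(1-V)$.

\medskip\noindent\textbf{PACS.} 03.65.Ud, 42.50.Ar
\end{abstract}

\section{Introduction}

Half a century after Bell's theorem \cite{Bell}, local realism was tested with
photons without assuming fair sampling \cite{2015}. Those experiments needed very
small losses. For a maximally entangled pair and linear polarizers, a local model
reproduces all the quantum predictions up to an efficiency of 77.8\%
\cite{Larsson}. At low efficiency such an experiment can therefore test only a
restricted family of local hidden variables (LHV) models.

Several restrictions other than fair sampling have been used. P\"utz et al.\
\cite{Putz} allow arbitrary losses, provided that every hidden state has a
detection probability above a known positive bound. Loss-tolerant steering
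\cite{Bennet} assumes that quantum mechanics describes one of the analyzers. An
older approach \cite{MSS,Caser} makes neither assumption, and relies on rotational
symmetry and on the two analyzers being alike.

In the latter line Santos \cite{Santos} considered models with one hidden
polarization angle per photon. Put $\sinc x=\sin x/x$ and $s=\sinc(\pi\eta/2)$. He
concluded that these models reproduce the quantum coincidence curve only if
$V\le s^2$. Otherwise their root mean square deviation $\Delta$ from a cosine
should obey a lower bound which, to leading order, is
\begin{equation}\label{old}
\Delta\ge D=\frac{4}{3\pi}\Big(\frac{2}{3\eta}-\frac12-s^4\Big)^{1/2}(V-s^2)^{3/2}.
\end{equation}
Brida et al.\ \cite{Brida} reported a violation of (\ref{old}). Their data were
reanalyzed in \cite{Santos2} with a more accurate expression for $D$, again
positive whenever $V>s^2$. I know of no later improvement of these bounds.

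In section 3 I construct models of that family with $\Delta=0$ and $V>s^2$, so
that both versions of (\ref{old}) fail, and I show that the correct bound is
$V\le s$. In section 4 I prove testable inequalities for two much larger
families, with linear or elliptical analyzers. I also determine, up to constant
factors, the quantity that should stand in place of $D$. Section 5 deals with
finitely many settings and other practical matters.

\section{Families of local models with identical analyzers}

I represent the setting of an analyzer by a unit vector $x\in\mathbb R^d$. For a
linear polarizer at the angle $\phi$, $d=2$ and $x=(\cos2\phi,\sin2\phi)$. For a
general elliptical analyzer, $d=3$ and $x$ lies on the Poincar\'e sphere. The
settings $x,y$ of the two sides are labelled so that the quantum single and
coincidence probabilities are
\begin{equation}\label{QM}
p_j=\tfrac12\eta,\qquad p_{12}=\tfrac14\eta^2(1+V\,x\cdot y),\qquad 0<\eta\le1 .
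\end{equation}

Let $\av{\cdot}$ be the uniform average over settings. Let $L_l$ be the Chebyshev
($d=2$) or Legendre ($d=3$) polynomials, with $L_l(1)=1$. From the single rates
$R_j$ and the coincidence rate $R_{12}$ of any experiment or model I define
\begin{equation}\label{data}
\eta=\frac{4\av{R_{12}}}{\av{R_1}+\av{R_2}},\qquad
g_l=\frac{\av{R_{12}\,L_l(x\cdot y)}}{\av{R_{12}}},\qquad V=d\,g_1 .
\end{equation}
The pair production rate is not needed. For (\ref{QM}) these definitions return
the same $\eta$ and $V$, and $g_l=0$ for $l\ge2$.

In a local model the photons carry hidden variables $\lambda_1,\lambda_2$, and
\begin{equation}\label{LHV}
p_j(x)=\E\,P(\lambda_j,x),\qquad p_{12}(x,y)=\E\,[P(\lambda_1,x)P(\lambda_2,y)],
\end{equation}
where $0\le P\le1$ and $\E$ is the expectation over the source. Using the same $P$
on both sides is not yet a restriction, since $\lambda_j$ might contain the label
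$j$. I shall assume one of the following two conditions.

\emph{Covariant models.} The $\lambda_j$ are unit vectors in $\mathbb R^d$, and
$P(\lambda,x)$ is unchanged when $\lambda$ and $x$ are rotated together. The
joint distribution of $\lambda_1,\lambda_2$ is arbitrary.

\emph{Positive models.} The space of hidden variables and the function $P$ are
arbitrary, but
\begin{equation}\label{pos}
\E\,[f(\lambda_1)f(\lambda_2)]\ge0\quad\text{for every bounded real }f .
\end{equation}
This is called positive definite dependence in statistics \cite{Shaked}. It holds
if no property of one photon is anticorrelated with the same property of its twin.

In both families $P$ may vanish and may depend strongly on $\lambda$ and $x$.
Thus the detected pairs need not be a fair sample.

\emph{Santos's family} is a subfamily of the covariant models with $d=2$. To
describe it I use doubled angles, so that all functions have period $2\pi$.
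Averages, convolutions and $L^2$ norms refer to $d\theta/2\pi$, and
$f_k=\av{fe^{-ik\theta}}$. If the source is rotationally invariant and the
difference of the hidden angles has density $r$, then $\av P=\eta/2$. The
normalized coincidence curve $g=p_{12}/\av{p_{12}}$, as a function of
$\theta=2(\phi_1-\phi_2)$, is
\begin{equation}\label{conv}
g=r*u*\tilde u,\qquad g_k=r_k|u_k|^2,
\end{equation}
where $u=2P/\eta$ and $\tilde u(\theta)=u(-\theta)$. Santos requires in addition
that $r$ and $P$ be even and nonincreasing on $[0,\pi]$. In his notation
$r(\theta)=\pi^2\rho(\theta/2)$. The deviation in (\ref{old}) is
\begin{equation}\label{Delta}
\Delta^2=\av{(g-1-V\cos\theta)^2}=\sum_{|k|\ge2}|g_k|^2 .
\end{equation}

I shall use one elementary estimate. If $0\le P\le1$ and $\av P=m$, a component of
$\av{Px}$ is largest when $P$ is the indicator of an arc or cap centred on that
direction. Hence
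\begin{equation}\label{Phi}
|\av{Px}|\le\Phi(m),\qquad
\Phi(m)=\begin{cases}\sin(\pi m)/\pi,&d=2,\\ m(1-m),&d=3.\end{cases}
\end{equation}
In both cases $\Phi$ is concave and $\Phi(m)^2\le m/\pi$. I put
\begin{equation}\label{s}
s=\frac{\Phi(\eta/2)}{\eta/2}=
\begin{cases}\sinc(\pi\eta/2),&d=2,\\ 1-\eta/2,&d=3.\end{cases}
\end{equation}

\section{Agreement with the quantum predictions}

Suppose that a model (\ref{conv}) gives exactly $g=1+V\cos\theta$. Then
$r_k|u_k|^2=0$ for $|k|\ge2$. In \cite{Santos} this is solved by putting $r_k=0$,
which misses the solutions with $u_k=0$. In either case, however, $r_ku_k=0$. So
the nonnegative function $r*u$ has mean one and no harmonic beyond the first,
whence $2|r_1u_1|\le1$. As $|u_1|\le s$ by (\ref{Phi}), we get
\begin{equation}\label{Vs}
V=2|r_1u_1|\,|u_1|\le\sinc(\pi\eta/2).
\end{equation}

The missed solutions attain this bound. Take an integer $2\le n\le2/\eta$, put
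$a=\pi/n$, and choose
\begin{equation}\label{box}
P(\theta)=n\eta/2\ \text{ if }|\theta|\le a,\quad 0\text{ otherwise},
\qquad\text{so that}\quad u_k=\sinc ka .
\end{equation}
For even $n$ let
\begin{equation}\label{exact}
r(\theta)=\frac{\cos\theta+w(\theta)}{\sinc a},\qquad
w(\theta)=\max_{j\in\mathbb Z}\cos(\theta-2ja).
\end{equation}
The term $j=n/2$ shows that $r\ge0$, and $\av w=\sinc a$ gives $\av r=1$. The
function $r$ is even and continuous. Its derivative has the sign of
$-\sin\theta-\sin(\theta-2ja)$, where $|\theta-2ja|\le a$. This equals
$-2\sin\theta$ on $[0,a]$ and vanishes on $[\pi-a,\pi]$. In between it is
nonpositive because $\sin\theta\ge\sin a$. So the model satisfies all of Santos's
conditions.

The period of $w$ equals the width of the support of $u$, so $w*u$ is constant.
Therefore
\[
r*u=1+\cos\theta,\qquad g=1+\sinc a\,\cos\theta .
\]
Mixing $r$ with the constant 1 gives every smaller visibility. We conclude that
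\emph{the largest visibility $V_c$ at which Santos's family reproduces (\ref{QM})
satisfies}
\begin{equation}\label{Vc}
\sinc\frac{\pi}{2\lfloor1/\eta\rfloor}\le V_c\le\sinc\frac{\pi\eta}{2}.
\end{equation}
\emph{Thus $V_c=s$ when $1/\eta$ is an integer, and
$V_c=1-\pi^2\eta^2/24+O(\eta^3)$ in general.}

The lower bound exceeds $s^2$ for every $\eta\le1/3$. Indeed,
$x^2/6\le-\ln\sinc x\le1.01\,x^2/6$ for $x\le\pi/6$, and $1.01/j^2<2/(j+1)^2$ for
$j=\lfloor1/\eta\rfloor\ge3$. For instance, at $\eta=0.2$ we have $s^2=0.9675$ but
$V_c=0.9836$. With $V=0.98$, inequality (\ref{old}) demands
$\Delta\ge8\times10^{-4}$, while the model has $\Delta=0$.

Above $V_c$ the family still comes very close to the quantum curve. Keep
(\ref{box}), now with $n=\lfloor2/\eta\rfloor$ and $\eta\le1/2$. Measure angles
from the minimum of the curve, $t=\theta-\pi$, and take the staircase
\begin{equation}\label{stair}
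r(t)=1-\frac{V\cos(2j+1)a}{\sinc^3a}\qquad\text{for }2ja<t<2(j+1)a .
\end{equation}
It has mean one and the required symmetry and monotonicity. It is nonnegative for
all $0\le V\le1$, because
\[
\sinc^3a\ge(1-a^2/6)^3\ge1-a^2/2+a^4/24\ge\cos a .
\]
Integrating step by step, we find that $r_k$ with $k\ne0$ vanishes unless
$k\equiv\pm1\pmod n$. In that case
\[
|r_k|=\frac{V|\sinc ka|}{2\sinc^3a},\qquad |\sinc ka|=\frac{\sinc a}{|k|},\qquad
|g_k|=\frac{V}{2|k|^3}.
\]
So the model has visibility $V$, and
\begin{equation}\label{upper}
\Delta^2=\frac{V^2}{2}\sum_{j\ge1}\big[(jn-1)^{-6}+(jn+1)^{-6}\big],\qquad
\Delta\le\frac{1.01}{(n-1)^3}\le\frac{1.01\,\eta^3}{8(1-\eta)^3}.
\end{equation}
At $V=1$ the quantity $D$ is of order $\eta^{5/2}$. Hence (\ref{old}) cannot be
repaired by changing its constant and replacing $s^2$ by $s$.

\section{Testable inequalities for the families of models}

\subsection{Explicit inequalities}

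Inequality (\ref{Vs}) presupposes an exact cosine, which no experiment can
establish. I now remove that assumption, for any covariant or positive model and
$d=2$ or 3.

Let $Y_l(x)$ be the real vector of circular or spherical harmonics of degree $l$,
normalized so that $Y_l(x)\cdot Y_l(y)=L_l(x\cdot y)$. Thus $|Y_l|=1$, $Y_0=1$ and
$Y_1(x)=x$. Define
\[
c_l(\lambda)=\av{P(\lambda,x)Y_l(x)},\qquad m=c_0,\qquad
G_l=\E\,[c_l(\lambda_1)\cdot c_l(\lambda_2)] .
\]
Symmetrizing the source under $\lambda_1\leftrightarrow\lambda_2$ changes neither
(\ref{data}) nor (\ref{pos}), so I assume this symmetry. Then
\[
g_l=G_l/G_0,\qquad G_0=\tfrac12\eta\,\E\,m .
\]
The conditional expectation $(Tf)(\lambda)=\E[f(\lambda_2)\mid\lambda_1=\lambda]$
is a self-adjoint contraction for the norm $\|f\|^2=\E|f(\lambda_1)|^2$. Both
families have the property
\begin{equation}\label{key}
\|Tc_l\|^2\le|G_l| .
\end{equation}
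For positive models this holds because $0\le T\le1$ implies $T^2\le T$. For
covariant models we may also average the source over common rotations, without
changing (\ref{data}). Then $Tc_l=r_lc_l$ with
$r_l=\E\,L_l(\lambda_1\cdot\lambda_2)\in[-1,1]$, by the convolution theorem
($d=2$) or the Funk--Hecke formula ($d=3$). Now (\ref{key}) follows from
$r_l^2\le|r_l|$.

Take any polynomial $\tau=1+\sum_{l=1}^K\tau_lL_l$ which is nonnegative on
$[-1,1]$. For every unit vector $\nu$,
\[
0\le\E\big[\av{P(\lambda_2,x)\,\tau(\nu\cdot x)}\,\big|\,\lambda_1\big]
=Tm+\sum_{l\ge1}\tau_l\,Y_l(\nu)\cdot Tc_l .
\]
Choose $\nu$ opposite to $c_1(\lambda_1)$, multiply by $|c_1(\lambda_1)|$ and take
the expectation. By (\ref{Phi}), (\ref{key}) and the Cauchy--Schwarz inequality,
\[
\tau_1G_1\le\E\,[\Phi(m(\lambda_1))\,m(\lambda_2)]
+\|c_1\|\sum_{l\ge2}|\tau_l|\,|G_l|^{1/2}.
\]
Under the probability weight $m(\lambda_2)/\E m$, the mean of $m(\lambda_1)$ is
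$\eta/2$. So Jensen's inequality bounds the first term on the right by
$\Phi(\eta/2)\,\E m=sG_0$. Next, $\|c_1\|^2\le\E m/\pi=2G_0/(\pi\eta)$. In
covariant models $m=\eta/2$ is constant, which gives $\|c_1\|^2\le s^2G_0$.
Dividing by $G_0$, we find that \emph{every model of either family satisfies}
\begin{equation}\label{main}
\tau_1g_1\le s+\Gamma\sum_{l=2}^K|\tau_l|\,|g_l|^{1/2},\qquad
\Gamma=\begin{cases}s&\text{(covariant)},\\
\sqrt{2/(\pi\eta)}&\text{(positive)}.\end{cases}
\end{equation}
No approximation has been made, and only measurable quantities appear.

A simple choice is $\tau\propto(1+z)^K$. Its coefficients are nonnegative, with
$\tau_1=dK/(K+d-1)$. Their sum $\tau(1)$ is $4^K/\binom{2K}{K}$ for $d=2$ and $K+1$
for $d=3$. Then
\begin{equation}\label{simple}
\frac{KV}{K+d-1}\le s+\Gamma\,[\tau(1)-1-\tau_1]\max_{2\le l\le K}|g_l|^{1/2}.
\end{equation}
Consequently \emph{the quantum prediction violates (\ref{simple}), for $K$ large
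enough, whenever}
\begin{equation}\label{viol}
V>\sinc(\pi\eta/2)\quad(d=2),\qquad V>1-\eta/2\quad(d=3).
\end{equation}
At $V=0.98$ this requires an efficiency above about 22\% with linear polarizers,
but only above 4\% with elliptical ones.

These conditions cannot be improved much. Take the source density
$1+\lambda_1\cdot\lambda_2$, and let $P$ be the indicator of an arc or cap of
measure $\eta/2$ centred at $\lambda$. This model is both covariant and positive,
and it gives (\ref{QM}) with $V=s^2$. For $d=2$ it is the model of \cite{Santos}.

The value $1-\eta/2$ is also the steering bound of Bennet et al.\ \cite{Bennet},
who use the cap estimate (\ref{Phi}). There one analyzer is assumed to obey Malus'
law. Here neither is. Instead, by (\ref{key}), the absence of higher harmonics in
the data forces that law on the response of one photon, conditioned on the hidden
variable of the other.

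For $d=2$ a choice of lower degree is the Fej\'er--Korovkin kernel
\begin{equation}\label{J}
\tau(\cos t)=J(t)=\frac2N\Big|\sum_{j=1}^{N-1}\sin\frac{\pi j}{N}\,e^{ijt}\Big|^2 .
\end{equation}
It has degree $N-2$, with $J_0=1$, $J_1=\cos(\pi/N)$ and $\tau_l=2J_l$.

\subsection{The least deviation in Santos's family}

It remains to find what replaces $D$. Fix $0<\kappa\le1$ and suppose that
\begin{equation}\label{range}
s+\kappa(1-s)\le V\le1 .
\end{equation}
I shall show that the staircase (\ref{stair}) is then optimal up to a constant
factor. The proof uses the symmetry and monotonicity of $r$, but not those of $P$.
Below, $C$ denotes constants depending only on $\kappa$.

I use the variable $t=\theta-\pi\in[-\pi,\pi]$, so that $r$ is nondecreasing in
$|t|$ and $g_1=-V/2$. Translate $u$ so that $u_1=\gamma>0$, and put
\[
\sigma=\sqrt{1-\gamma},\qquad \delta=\sqrt\kappa\,\sigma .
\]
From $\gamma\le s\le1-\eta^2/4$ and (\ref{range}) we have
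\begin{equation}\label{basic}
\eta/2\le\sigma\le1,\qquad 1-V\le\sigma^2,\qquad V/\gamma\ge1+\delta^2 .
\end{equation}
Write $\partial f_k=f_{k+1}-f_k$. Since $u$ is a probability density with
$\av{u\,|e^{it}-1|^2}=2\sigma^2$,
\begin{equation}\label{diff}
|\partial u_k|\le\sqrt2\,\sigma,\qquad|\partial^2u_k|\le2\sigma^2 .
\end{equation}
The aim is to prove $\Delta\ge\sigma^3/C$, so I may assume $\Delta\le\sigma^3$.

\emph{First step: $r$ is close to $1-\cos t$.} Let $Z\in[-\pi,\pi]$ have the even
density $F=u*\tilde u$. Then
$\E Z^2\le\frac{\pi^2}{2}(1-\gamma^2)\le\pi^2\sigma^2$. Let $W$ and $W'$ be the
densities on the circle of variables uniform in $[-\delta,\delta]$ and
$[-6\sigma,6\sigma]$, and put $H=F*W'$. Since $|Z|\le5\sigma$ with probability
above $1/2$, we have $W\le CH$ pointwise.

The $L^2$ norms of $W$ and $W'$ are at most $C\sigma^{-1/2}$, and
$\Delta\le\sigma^3$. So both $g*W$ and $g*W'$ equal $1-\cos t+O(\sigma^2)$
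uniformly. Put $h=r-1+\cos t$ and $\bar r=r*W$. As $r*H=g*W'$, it follows that
\begin{equation}\label{crude}
|h*H|\le C\sigma^2,\qquad \bar r(t)\le C(t^2+\sigma^2).
\end{equation}

For $3\sigma\le t<\pi$ put $\ell=\sigma^{2/3}t^{1/3}$, so that
$\delta\le\ell\le t/2$. When $|Z|\le\ell$, monotonicity gives
$\bar r(t-2\ell+Z)\le r(t)$. When $|Z|>\ell$ we use (\ref{crude}) and Chebyshev's
inequality. Since $\bar r*F=g*W$, this yields
\[
1-\cos t-2\ell t-C\sigma^2\le\E\,\bar r(t-2\ell+Z)
\le r(t)+C(t^2\sigma^2/\ell^2+\sigma^2).
\]
For $|t|<3\sigma$ we simply have $h\ge-t^2/2$. Hence $h\ge-C_0\,\omega$, where
$C_0$ depends only on $\kappa$ and
\[
\omega(t)=\sigma^{2/3}(|t|+\sigma)^{4/3}.
\]
The second moments of $W$ and $H$ are $O(\sigma^2)$, so $\omega*W$ and $\omega*H$
are at most $C\omega$. Applying $W\le CH$ to the nonnegative function
$h+C_0\omega$, and using (\ref{crude}), we obtain
\begin{equation}\label{h}
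|h*W|\le C\omega .
\end{equation}
Moreover, $\bar r$ is even, bounded by $C$, and monotone on $[0,\pi]$, where
$r(t+\delta)\ge r(t-\delta)$. Its total variation is thus bounded, and
\begin{equation}\label{rk}
|\bar r_k|\le C/|k|,\qquad |\bar r_k|\,|u_k|^2\le|g_k| .
\end{equation}

\emph{Second step: positivity.} Take (\ref{J}) with $N=\lceil8/\delta\rceil$. Then
$1-J_1\le\delta^2/12$, so $J_k$ also satisfies (\ref{diff}), and
$J_1\sinc\delta\ge1-\delta^2/4$. In
$\sum_kJ_ku_k\bar r_k=(J*u*\bar r)(0)\ge0$, the terms with $|k|\le1$ add up to
$1-(V/\gamma)J_1\sinc\delta$. By (\ref{basic}),
\begin{equation}\label{sum}
\sum_{2\le|k|\le N}J_ku_k\bar r_k\ge\delta^2/2 .
\end{equation}
Let $\varepsilon\le1/5$ be a number depending only on $\kappa$, to be fixed below.
If $\sigma>\varepsilon$, then $N$ is bounded. Each term of (\ref{sum}) is at most
$|g_k|^{1/2}\le\Delta^{1/2}$ in modulus, so $\Delta\ge1/C$ and we are done. From
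now on $\sigma\le\varepsilon$.

\emph{Third step: nearly double zeros of $u_k$ contribute little.} This step adapts
the Beurling--Pollard argument of spectral synthesis \cite{Pollard}. Its constants
do not depend on $\varepsilon$. Let
\[
A=\{k:\ |u_k|\le\varepsilon^2,\ |\partial u_k|\le\varepsilon\sigma\}.
\]
Mollify the indicator of the $\varepsilon/(2\sigma)$-neighbourhood of $A$ in
$\mathbb R$. This gives a function $0\le\psi\le1$ which equals 1 on $A$, vanishes
at distances beyond $\varepsilon/\sigma$, and satisfies
$|\psi'|\le C\sigma/\varepsilon$ and $|\psi''|\le C\sigma^2/\varepsilon^2$.

Within distance $3\varepsilon/\sigma$ of $A$, (\ref{diff}) gives
$|\partial u_k|\le7\varepsilon\sigma$ and $|u_k|\le22\varepsilon^2<\gamma$. So the
sequence $v_k=\psi(k)J_ku_k$ vanishes for $|k|\le1$ and has at most $C/\sigma$
nonzero terms. By the product rule for differences, $|v_k|\le C\varepsilon^2$ and
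$|\partial^2v_k|\le C\sigma^2$. For $v(t)=\sum v_ke^{-ikt}$, Parseval's identity and
$|t|\le\frac\pi2|e^{it}-1|$ give
\[
\|v\|\le C\varepsilon^2\sigma^{-1/2},\qquad\|t^2v\|\le C\sigma^{3/2}.
\]
Now $\sum v_k\bar r_k=\av{v\,(h*W)}$. Split this integral at
$|t|=t_0=\sigma/\varepsilon$, and use (\ref{h}) and the Cauchy--Schwarz inequality
on each part:
\[
\Big|\sum v_k\bar r_k\Big|\le
C\varepsilon^2\sigma^{-1/2}\sigma^{2/3}t_0^{11/6}
+C\sigma^{3/2}\sigma^{2/3}t_0^{-1/6}\le C\varepsilon^{1/6}\sigma^2 .
\]
Fix $\varepsilon$ so that this is at most $\delta^2/4$. Then (\ref{sum}) implies
\begin{equation}\label{rest}
\sum_{2\le|k|\le N,\ k\notin A}|u_k\bar r_k|\ge\delta^2/4 .
\end{equation}

\emph{Fourth step: the other terms are controlled by $\Delta$.} By (\ref{rk}), the
terms with $|u_k|>\varepsilon^2$ contribute at most
$\varepsilon^{-2}(2N)^{1/2}\Delta\le C\Delta/\sigma$. The remaining indices have
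$|u_k|\le\varepsilon^2$ and $|\partial u_k|>\varepsilon\sigma$. Cover $[-N,N]$ by at
most $C$ intervals of length $\varepsilon/(4\sigma)$, and consider one that
contains such indices. Let $j$ be the one among them with the least $|u_j|$.

By (\ref{diff}), $|\partial u_k-\partial u_j|\le\varepsilon\sigma/2$ throughout the
interval. So for each of the other remaining indices in it,
\[
|u_k|\ge\tfrac12|u_k-u_j|\ge\tfrac14\varepsilon\sigma|k-j| .
\]
Their total contribution is at most $\sum|g_k|/|u_k|\le C\Delta/\sigma$, by the
Cauchy--Schwarz inequality. As for $j$ itself, $u_0=1$ and (\ref{diff}) give
$|j|\ge1/(2\sigma)$. Hence
$|u_j\bar r_j|\le|g_j\bar r_j|^{1/2}\le C(\sigma\Delta)^{1/2}$ by (\ref{rk}).
Inequality (\ref{rest}) becomes
\[
\sigma^2\le C\big[\Delta/\sigma+(\sigma\Delta)^{1/2}\big],
\]
which forces $\Delta\ge\sigma^3/C$.

Together with (\ref{upper}) and $\sigma\ge\eta/2$, this proves the following.
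\emph{For each $\kappa\in(0,1]$ there is $b_\kappa>0$ such that, for all
$\eta\le1/2$ and all $V$ in the range (\ref{range}), the infimum of $\Delta$ over
the models of Santos's family with these values of $\eta$ and $V$ satisfies}
\begin{equation}\label{order}
b_\kappa\,\eta^3\le\inf\Delta\le\frac{1.01\,\eta^3}{8(1-\eta)^3}.
\end{equation}

\section{Application to real experiments}

Inequality (\ref{main}) does not require a rotationally invariant source. It also
tolerates an extra loss on one side, $P_2=\beta P_1$ with $0<\beta\le1$, if the
model is covariant or the source is symmetric under exchange. The factor $\beta$
cancels in $g_l$, and one uses $\eta=2\av{R_{12}}/\av{R_2}$.

If the settings are drawn independently and uniformly, $g_l$ is the mean of
$L_l(x\cdot y)\in[-1,1]$ over the coincidences. For $M$ independent coincidences,
Hoeffding's inequality places all of $g_1,\dots,g_K$ within
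$[2\ln(2K/\alpha)/M]^{1/2}$ of their sample values with probability at least
$1-\alpha$.

As an example take covariant models and $V=0.98$. With linear polarizers,
$\eta=0.62$ and $K=20$, inequality (\ref{simple}) requires some higher harmonic to
have $|g_l|\ge3.8\times10^{-4}$. With elliptical analyzers, $\eta=0.3$ and $K=30$,
it requires $|g_l|\ge8\times10^{-6}$. So high precision is needed at low
efficiency. For linear polarizers (\ref{upper}) shows that this is partly
unavoidable.

Suppose next that each polarizer takes only the $n\ge3$ positions $\phi=\pi j/n$.
For positive models the proof of (\ref{main}) goes through with all averages taken
over these positions. Only (\ref{Phi}) changes. Extending $P$ as a constant on the
arc around each position shows that $\Phi$ may be replaced by $\Phi/\sinc(\pi/n)$.
So \emph{(\ref{main}) holds for $n$ settings, with its right hand side divided by
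$\sinc(\pi/n)$}. With the kernel (\ref{J}) and $N=n$, quantum mechanics violates it
when
\[
V\sinc(2\pi/n)>\sinc(\pi\eta/2).
\]
At $V=1$ any $n>4/\eta$ suffices.

In Santos's family $P$ is a mixture of indicators of arcs, so
$|g_k|\le|u_k|^2\le4/(\pi\eta k)^2$. The discrete Fourier coefficients of $g$ on the
$n$ angles are $\sum_jg_{k+jn}$. For $|k|\le n/2$, including the normalization
$k=0$, they therefore differ from $g_k$ by at most $4/(n\eta)^2$. With this
allowance (\ref{main}) applies to finitely many angles as well.

The number of angles must grow as $\eta$ decreases. Suppose that $n\le1/\eta$, and
let $P$ be the indicator of $|\theta|\le\pi\eta/2$. Let $r=1+V\cos(2\pi j/n)$ on the
arc $|\theta-2\pi j/n|<\pi/n$. Since $u*\tilde u$ is supported in
$|\theta|\le\pi/n$, this member of Santos's family reproduces (\ref{QM}) at all $n$
angles, even for $V=1$. In particular, the test with $n=4$ proposed in
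\cite{Santos} cannot separate the family from quantum mechanics when $\eta\le1/4$.

\section{Discussion}

For the family of \cite{Santos}, the threshold $s^2$ has to be replaced by
(\ref{Vc}), and the deviation (\ref{old}) by (\ref{order}). The exclusion of that
family at $\eta=0.62$ reported in \cite{Brida,Santos2} thus relied on an inequality
that is not valid in general. I do not claim that the family fits those data. They
were taken at eight angles, too few for the error bound of section 5 to decide the
matter.

The idea of a test at low efficiency survives, and in a wider form. Inequality
(\ref{main}) needs no monotonicity and no invariance of the source. For positive
models it needs no assumption about what the hidden variables are. Elliptical
analyzers reduce the required efficiency from order $(1-V)^{1/2}$ to $2(1-V)$. A
violation excludes only the covariant and positive models, as must be the case in
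view of \cite{Larsson}.

Some constants remain open. I have not determined $V_c$ exactly when $1/\eta$ is not
an integer, nor the best $b_\kappa$. For positive models, and for elliptical
analyzers, the critical visibility has been located only between $s^2$ and $s$.

\end{document}
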